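\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Sym}{\operatorname{Sym}}

\title{On the singular fibres in sweeping families of branched covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study complete one-parameter families of nodal covers of the line, of degree $k$ and genus $g$, that contain a general cover. For large $k$ and all $g\ge 50k\log k$, we prove that the number of nodes is at most $140(\lambda+\mu)/\log k$. Here $\lambda$ is the degree of the Hodge bundle and $\mu$ is the Maroni degree.

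In particular, the slope of such families with $\mu=0$ tends to zero as $k$ grows, uniformly in the genus. For $k\le5$ the known extremal families are of this kind and have slope above $6$.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{The setting and the question}
All varieties are complex, and $\log$ is the natural logarithm. A cover $C\to\mP^1$ of degree $k\ge3$ is \emph{simple} if $C$ is smooth and connected, of genus $g$, and there are $b=2g+2k-2$ distinct branch points. The simple covers form the Hurwitz space $H_b$, which is irreducible \cite{Fu}.

\begin{Definition}
A \emph{family of covers} over a smooth projective curve $R$ is a finite flat morphism $\varphi:S\to P$ of degree $k$ to a $\mP^1$-bundle $P\to R$. We require that the fibres of $S\to R$ are connected nodal curves and that the general fibre is a simple cover.
\end{Definition}

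Write $\varphi_*\cO_S=\cO_P\oplus E^\vee$, and let $\mathfrak b\subset P$ be the branch curve. We use four invariants of a family.
\begin{itemize}
\item $\delta$ is the number of nodes in the fibres. A node at which $S$ is given by $xy=t^\ell$ is counted $\ell$ times.
\item $\lambda$ is the degree of the Hodge bundle. The ratio $\delta/\lambda$ is the \emph{slope}.
\item $\zeta=\mathfrak b^2/2b$ is the degree of the family of branch divisors.
\item $\mu=\frac{c_1(E)^2}{2(k-1)}-\mathrm{ch}_2(E)$ is the \emph{Maroni degree}. If $E$ restricts to $\cO(a)^{\oplus(k-1)}$ on the general fibre, then $\mu$ is the intersection number with the Maroni divisor, along which the splitting type jumps.
\end{itemize}
A family is \emph{sweeping} if its deformations pass through the general cover. The basic question is: \emph{how many singular fibres can a sweeping family have?} For arbitrary $k$ it goes back to Stankova-Frenkel \cite[\S13]{St}.

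\subsection{Earlier results}
We list the results closest to ours.
\begin{itemize}
\item Every generically smooth family of stable curves satisfies $\delta\le(8+4/g)\lambda$ \cite{CH,Xi}. Moriwaki \cite{Mo} refined this for separating nodes.
\item For $k=3$ and even $g$ the sharp bound for sweeping families is $7+6/g$ \cite{St}. Deopurkar and Patel \cite{DP1} treated both parities of $g$.
\item For $k=4,5$ and $g$ in suitable congruence classes, Patel \cite{Pa} obtained the sharp bounds; see also \cite{BZ} for $k=4$. As $g\to\infty$ the bounds for $k=3,4,5$ tend to $7$, $\frac{13}2$, $\frac{31}5$, which are the values of $5+6/k$. In these cases (with $g$ even for $k=3$) the extremal families avoid the Maroni divisor. The proofs use the explicit structure of covers of low degree. For arbitrary $k$, the classes of the analogous syzygy divisors are computed in \cite{DP2}.
\item Harris and Morrison \cite{HM} constructed sweeping families in every degree by moving the branch points.
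\item For the whole of $\overline{\mathcal M}_g$, Bakker and Grushevsky \cite{BG} recently bounded the slope in large genus by comparing volumes of divisors on the moduli space and on its boundary. The curves we consider form a subvariety of codimension close to $g$, so an effective divisor on $\overline{\mathcal M}_g$ may contain all of them.
\end{itemize}
When $g$ is arbitrarily large compared with $k$, we know of no earlier bound for $\delta/(\lambda+\mu)$ that tends to zero with $k$, even for $\mu=0$.

\subsection{The results}
We show that the pattern of low degrees does not continue.

\begin{Theorem}\label{main}
Let $\log k\ge60$ and $g\ge50k\log k$. There is a dense open $PGL_2$-invariant subset $U\subset H_b$ such that every family of covers with a fibre in $U$ satisfies
\[
\delta\ \le\ \frac{34\,b\,\zeta}{k\log k}\ \le\ \frac{140}{\log k}\,(\lambda+\mu).
\]
\end{Theorem}

\begin{Corollary}\label{cor}
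In this range, a sweeping family with $\mu=0$ has slope at most $140/\log k$. More generally, a sweeping family of slope $s$ has $\mu\ge\big(\frac{s\log k}{140}-1\big)\lambda$.
\end{Corollary}

This falls short of a full answer to the question. It shows that the slope tends to zero when $\mu/\lambda=o(\log k)$. It gives no new bound on the slope when $\mu/\lambda$ is much larger than $\log k$; see \S\ref{range}.

The theorem comes from a new effective divisor on the Hurwitz space (Theorem \ref{section}). We find it by counting conditions at the boundary, as Tai \cite{Ta} did for $\mathcal A_g$ and as in \cite{BG}. We impose the conditions along the covers with $m\approx b/\log k$ nodes, where the symmetry between the nodes divides their number by $m!$. Then we remove the nodes by taking norms. This costs little, because a node interacts with only about $4/k$ of the branch points.

\subsection{Plan of the paper}
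In \S\ref{aux} we introduce the strata of nodal covers and describe what happens when a node merges with a branch point or with another node. In \S\ref{method} we construct the divisor. In \S\ref{families} we apply it to families and give an example.

\section{Notation and auxiliary statements}\label{aux}
The degree $k$ is fixed, while $b$ varies over the even integers $b\ge2k-2$. Put
\[
q=\binom k2,\qquad p=\frac{2k-3}{q}\le\frac4k .
\]
Thus $p$ is the proportion of pairs of sheets that meet a given pair.

\subsection{Sections on the Hurwitz space}
Let $\mP^b$ be the space of binary forms of degree $b$. The branch divisor makes $H_b$ a finite \'etale cover of the complement of the discriminant in $\mP^b$. Denote its degree by $N_b$. Then $k!\,N_b$ is the number of $b$-tuples of transpositions that generate $S_k$ and have product $1$.

\begin{Lemma}\label{count}
For $b\ge4k$ one has $q^{b-4k}\le k!\,N_b\le q^b$.
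\end{Lemma}
\begin{proof}
The upper bound is clear. For the lower bound, choose the first $b-4k$ transpositions freely. Their product is even, so it can be cancelled by an even number, less than $k$, of transpositions. Append $(1\,i),(1\,i)$ for $i=2,\dots,k$, and fill the remaining places with $(1\,2)$.
\end{proof}

Let $Y_b$ be the normalization of $\mP^b$ in $H_b$. Put $V_b(M)=H^0(Y_b,\cO(M))$, where $\cO(1)$ is pulled back from $\mP^b$. As $M\to\infty$,
\begin{equation}\label{dim}
\dim V_b(M)=(1+o(1))\,N_b\,M^b/b!.
\end{equation}
On the part where the branch points $z_1,\dots,z_b$ are finite, we use monic polynomials to view $s\in V_b(M)$ as a function. It satisfies
\begin{equation}\label{growth}
|s|\le \mathrm{const}\cdot\prod_i(1+|z_i|)^M .
\end{equation}

\subsection{Covers with several nodes}
\begin{Definition}
Let $b-2j\ge2k-2$. The \emph{stratum} $Z_{b,j}$ parametrizes the following data:
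\begin{itemize}
\item a simple cover with $b-2j$ branch points $z_i\in\mC$;
\item distinct points $u_1,\dots,u_j\in\mC$, different from the $z_i$;
\item for each $l$, an unordered pair of distinct points of the cover over $u_l$.
\end{itemize}
\end{Definition}
The stratum is smooth and irreducible. Indeed, $H_{b-2j}$ is irreducible. The monodromy group $S_k$ is transitive on pairs, so the fibre over a simple cover is open in a product of $j$ irreducible curves.

Take disjoint discs $|z-u_l|<\rho_l$ that contain no $z_i$. For $|\ep_l|<\rho_l^2$, replace the two chosen sheets over the $l$-th disc by the double cover
\begin{equation}\label{smooth}
w^2=(z-u_l)^2-\ep_l .
\end{equation}
If all $\ep_l\ne0$, the result is a point of $H_b$. Since $Y_b\to\mP^b$ is finite, this map extends holomorphically to the whole polydisc, with values in $Y_b$.

The branch polynomial is $\prod(z-z_i)\prod\big((z-u_l)^2-\ep_l\big)$. Hence $\ep_1,\dots,\ep_j$, together with local coordinates on $Z_{b,j}$, are local coordinates on $\mP^b$, and therefore on the normal variety $Y_b$. So every $s\in V_b(M)$ has an expansion
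\[
s=\sum_{x\in\mathbb Z_{\ge0}^j}s_x\,\ep_1^{x_1}\cdots\ep_j^{x_j},
\]
whose coefficients $s_x$ are holomorphic functions on all of $Z_{b,j}$. For $j=0$ the only coefficient is $s$. Two properties follow from the construction.
\begin{itemize}
\item[(a)] Permuting the $u_l$ permutes the coefficients. So whether $s_x$ vanishes identically does not depend on the order of the entries of $x$.
\item[(b)] Near $Z_{b,j+1}$ one has $s_x=\sum_y s_{(x,y)}\,\ep_{j+1}^y$.
\end{itemize}
For $b\ge2k$ let $\Delta_b\subset Y_b$ be the closure of the image of $Z_{b,1}$. It is a prime divisor, and its general point is an irreducible cover with one node. We have $\ord_{\Delta_b}s=\min\{x: s_x\ne0\}$.

\subsection{Merging a node with a branch point or with another node}
Put $\Pi=\mP^{b-2j}\times(\mP^1)^j$, and let $\eta,h_1,\dots,h_j$ be the hyperplane classes of the factors. Let $\pi:\bar Z\to\Pi$ be the normalization of $\Pi$ in $Z_{b,j}$. It has degree $N_{b-2j}\,q^j$ and factors through $Y_{b-2j}\times(\mP^1)^j$. Consider the divisors
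\[
A_l=\{u_l\text{ is one of the }z_i\}\equiv\eta+(b-2j)h_l,\qquad
B_{ll'}=\{u_l=u_{l'}\}\equiv h_l+h_{l'}\quad(l<l').
\]
Near a general point of $A_l$, the approaching branch point singles out two of the sheets over $u_l$. Near a general point of $B_{ll'}$, the $l'$-th pair does the same. Call a component of $\pi^{-1}(A_l)$ or of $\pi^{-1}(B_{ll'})$ \emph{linked} if, near it, the $l$-th pair meets these two sheets.

Let $\Theta$ be the part of $\pi^*\big(2\sum A_l+4\sum B_{ll'}\big)$ supported on the linked components. For positive integers $M,X$ define the Weil divisor class
\[
L=\pi^*\Big(M\eta+2M\sum h_l\Big)+X\Theta .
\]
For each fixed cover, the linked choices of pairs have proportion $p$. Therefore $\pi_*L\equiv(\deg\pi)\,\bar L$, where
\begin{equation}\label{average}
\bar L=(M+2pjX)\,\eta+\big(2M+(2b-4)pX\big)\sum h_l .
\end{equation}
For the same reason, the push-forward of $L$ to $Y_{b-2j}\times(\mP^1)^j$ is linearly equivalent to the pull-back of $q^j\bar L$.

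\begin{Lemma}\label{poles}
If $s\in V_b(M)$ and $x_1,\dots,x_j\le X$, then $s_x\in H^0(\bar Z,L)$.
\end{Lemma}
\begin{proof}
Since $\bar Z$ is normal and projective, it suffices to bound $s_x$ near a general point of each divisor in $\bar Z\setminus Z_{b,j}$. Cauchy's inequality on the polydisc $|\ep_l|<\rho_l^2$ gives
\[
|s_x|\le\sup|s|\cdot\prod_l\rho_l^{-2x_l},
\]
and $\sup|s|$ is controlled by \eqref{growth}. There are four cases.

$\bullet$ \emph{Two of the $z_i$ merge.} The radii can be kept fixed, so $s_x$ is bounded.

$\bullet$ \emph{One point goes to infinity.} The radii can again be kept fixed. We get $s_x=O(|z_i|^M)$ as $z_i\to\infty$, and $s_x=O(|u_l|^{2M})$ as $u_l\to\infty$.

$\bullet$ \emph{A linked component.} Over $A_l$ take $\rho_l=|u_l-z_i|/2$ and keep the other radii fixed. Then $(u_l-z_i)^{2X}s_x$ is bounded. Over $B_{ll'}$ take $\rho_l=\rho_{l'}=|u_l-u_{l'}|/3$. Then $(u_l-u_{l'})^{4X}s_x$ is bounded.

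$\bullet$ \emph{A component over $A_l$ or $B_{ll'}$ that is not linked.} Fix a small disc around the point where the merging takes place. Over this disc, the two sheets of the $l$-th pair are connected components of the cover. They are disjoint from the sheets attached to the other merging point. So the replacement \eqref{smooth} can be made on these two sheets for all $\ep_l$ in a disc of fixed radius, however close the two points are. Over $B_{ll'}$ the same holds for $\ep_{l'}$. This extends the map to $Y_b$ to a polydisc of fixed size. Hence $s_x$ is bounded.
\end{proof}

\subsection{Sections on a finite cover}
We need the following standard consequence of two theorems on volumes.

\begin{Lemma}\label{volume}
Let $\pi:\bar Z\to\Pi$ be a finite surjective morphism of irreducible projective varieties of dimension $n$, with $\bar Z$ normal and $\Pi$ smooth. Let $L$ be a Weil divisor with $\pi_*L\equiv(\deg\pi)\bar L$, where $\bar L$ is ample. Then, as $r\to\infty$,
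\[
h^0(\bar Z,rL)\le(1+o(1))\,(\deg\pi)\,\bar L^n\,r^n/n!.
\]
\end{Lemma}
\begin{proof}
Choose a Cartier divisor $L'\ge L$ and a resolution of $\bar Z$. Let $\tilde L$ be the strict transform of $L$ plus the exceptional part of the pull-back of $L'$. Then $H^0(rL)\subset H^0(r\tilde L)$ for all $r>0$. Let $H$ be the pull-back of $\bar L$. By the projection formula,
\[
\tilde L\cdot H^{n-1}=(\deg\pi)\bar L^n=H^n.
\]

It remains to show that $\mathrm{vol}(\tilde L)\le H^n$, and we may assume that $\tilde L$ is big. We use Fujita's approximation theorem \cite[Theorem 11.4.4]{La}. On a further modification, $\tilde L$ is the sum of an ample $\mathbb Q$-divisor $A$ and an effective one, with $A^n$ arbitrarily close to $\mathrm{vol}(\tilde L)$. As $H$ is nef, $A\cdot H^{n-1}\le H^n$. The Khovanskii--Teissier inequality $A^n\,(H^n)^{n-1}\le(A\cdot H^{n-1})^n$ \cite[Theorem 1.6.1]{La} now gives $A^n\le H^n$.
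\end{proof}

\section{The method}\label{method}
For $b\ge2k$ define
\[
\gamma_b=\inf\big\{M/X:\ \text{there is }0\ne s\in V_b(M)\text{ with }\ord_{\Delta_b}s\ge X\ge1\big\}.
\]
The discriminant shows that $\gamma_b$ is finite. In this section we prove:

\begin{Theorem}\label{section}
If $\log k\ge60$ and $n\ge100k\log k$ is even, then
\[
\gamma_n<\frac{16.5\,n}{k\log k}.
\]
\end{Theorem}

\subsection{Removing the nodes}
A coefficient that vanishes to high order at one further node gives a section on a smaller Hurwitz space.

\begin{Proposition}\label{norm}
Let $b-2j\ge2k$, $s\in V_b(M)$ and $x=(x_1,\dots,x_j)$ with all $x_l\le X$. Suppose that $s_x\ne0$, and that $s_{(x,y)}=0$ for all $y<X$. Then
\[
\gamma_{b-2j}\le\frac MX+\frac{8j}k .
\]
\end{Proposition}
\begin{proof}
By Lemma \ref{poles}, $s_x$ is a section of $L$. Take its norm along the finite map $\bar Z\to Y_{b-2j}\times(\mP^1)^j$ of degree $q^j$. This is a section of the pull-back of $q^j\bar L$. It is nonzero because $\bar Z$ is irreducible.

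Near a general point of $\Delta_{b-2j}\times(\mP^1)^j$, the norm is the product of the $q^j$ branches of $s_x$, up to a unit. By (b), each branch is divisible by $\ep_{j+1}^X$.

Now fix general values of $u_1,\dots,u_j$. By \eqref{average} we obtain a nonzero element of $V_{b-2j}\big(q^j(M+2pjX)\big)$ of order at least $q^jX$ along $\Delta_{b-2j}$. Since $2p\le8/k$, the bound follows.
\end{proof}

\begin{Corollary}\label{step}
For $b\ge2k+2$ one has $\gamma_{b-2}\le\gamma_b+8/k$.
\end{Corollary}
\begin{proof}
Let $s\in V_b(M)$ have order exactly $X\ge1$ along $\Delta_b$. Then $s_X\ne0$. For $y<X$ we have $s_{(y,X)}=0$ by (b), and hence $s_{(X,y)}=0$ by (a). Apply the proposition with $j=1$.
\end{proof}

\subsection{Counting the conditions}
\begin{proof}[Proof of Theorem \ref{section}]
For a large integer $r$ put
\[
m=\Big\lceil\frac n{\log k}\Big\rceil,\qquad b=n+2m,\qquad M=8mr,\qquad X=kr .
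\]
Impose on $s\in V_b(M)$ the linear conditions
\begin{equation}\label{cond}
s_x=0\ \text{ on }Z_{b,m}\qquad\text{for all }0\le x_1\le\dots\le x_m<X .
\end{equation}

\emph{Step 1. The system \eqref{cond} has a nonzero solution.}
There are $(1+o(1))X^m/m!$ indices $x$ in \eqref{cond}. By Lemma \ref{poles}, each $s_x$ lies in $H^0(\bar Z,L)$, and $L$ is $r$ times a fixed divisor. For $j=m$ the coefficients in \eqref{average} satisfy
\[
M+2pmX\le2M,\qquad 2M+(2b-4)pX\le2M+\frac{Mb}m\le\frac{2Mb}m .
\]
Lemma \ref{volume} therefore gives
\[
h^0(\bar Z,L)\le(1+o(1))\,N_n\,q^m\,\frac{(2M)^n}{n!}\Big(\frac{2Mb}m\Big)^m .
\]

Let $Q$ be the upper limit, as $r\to\infty$, of the number of conditions divided by $\dim V_b(M)$. Using \eqref{dim} and $X=Mk/8m$, we get
\[
Q\le\frac{N_n}{N_b}\cdot\frac{b!}{n!\,m!}\cdot2^n\Big(\frac{q\,k\,b}{4m^2}\Big)^m .
\]
Lemma \ref{count} gives $N_n/N_b\le q^{4k-2m}$. We also have $b!/n!\le b^{2m}$, $m!\ge(m/e)^m$ and $k/q=2/(k-1)$. Hence
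\[
Q\le q^{4k}\,2^n\left(\frac{e}{2(k-1)}\Big(\frac bm\Big)^3\right)^m .
\]
Since $m\ge100k$, we have $q^{4k}\le k^{8k}\le k^{0.08m}$. Since $n\le m\log k$, we have $2^n\le k^{0.7m}$ and $b/m\le2+\log k$. Therefore
\[
Q^{1/m}\le2\,k^{-0.22}(2+\log k)^3 .
\]
The right side is decreasing for $\log k\ge60$. At $\log k=60$ it is less than $1$, because $2\cdot62^3<5\cdot10^5<e^{13.2}$. So $Q<1$, and \eqref{cond} has a solution $s\ne0$ for large $r$.

\emph{Step 2. Descent to $n$ branch points.}
By (a), $s_x=0$ for every $x\in\{0,\dots,X-1\}^m$, whether or not its entries are in increasing order. Let $j\le m$ be the largest integer such that $s_x\ne0$ for some $x\in\{0,\dots,X-1\}^j$. It exists because $s\ne0$, and it satisfies $j<m$.

For such an $x$, the maximality of $j$ gives $s_{(x,y)}=0$ for all $y<X$. Proposition \ref{norm} yields
\[
\gamma_{b-2j}\le\frac{8m}k+\frac{8j}k .
\]
Applying Corollary \ref{step} $m-j$ times, we obtain $\gamma_n\le16m/k$. Finally, $m\le1.01\,n/\log k$.
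\end{proof}

\section{Application to families}\label{families}
Fix a family of covers of genus $g\ge k$. Let $F$ be the class of a fibre of $P\to R$, and put $\xi=-K_{P/R}/2$. Then
\[
\xi^2=0,\qquad \xi\cdot F=1,\qquad 2c_1(E)\equiv\mathfrak b\equiv b\xi+\zeta F .
\]
The Grothendieck--Riemann--Roch formula for $\cO_P\oplus E^\vee$ gives $\lambda=\mathrm{ch}_2(E)-\zeta/2$. Since $c_1(E)^2=b\zeta/2$, it follows that
\begin{equation}\label{GRR}
\lambda+\mu=\frac{g\,\zeta}{2(k-1)} .
\end{equation}
Write $\delta=\delta_0+\delta_{\rm sep}$, where $\delta_{\rm sep}$ counts the nodes that disconnect their fibre.

\subsection{Non-separating nodes}
Let $V\subset V_b(M)$ be the space of sections of order at least $X$ along $\Delta_b$. As $b$ is even, $PGL_2$ acts on $V$.

\begin{Proposition}\label{nonsep}
Suppose that some simple fibre of the family is not a base point of $V$. Then $\zeta\ge0$ and
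\[
\delta_0\le\Big(1+\frac b{b-2}\Big)\frac MX\,\zeta .
\]
\end{Proposition}
\begin{proof}
For a $PGL_2$-module $W$, let $W_P$ be the vector bundle on $R$ associated with $P$. The equation of $\mathfrak b$ is a nowhere vanishing section of $(\Sym^b\mC^2)_P\otimes\mathcal L$, where $\deg\mathcal L=\zeta$. A local trivialization of $P$ gives a map from $R$ to $Y_b$. Evaluating $V$ along these maps, we obtain a nonzero section $\sigma$ of the bundle $\mathcal W=(V^\vee)_P\otimes\mathcal L^M$.

\emph{The zeros of $\sigma$.}
Consider a singular fibre, and choose the coordinate so that its branch points are finite. A versal deformation of this cover is the product of versal deformations of its germs at the points where it is not \'etale. These are the following.
\begin{itemize}
\item At a smooth point the cover is $z=x^a+\mathrm{const}$. It is deformed by adding lower powers of $x$.
\item At a node $\nu$ the cover is $z=x^a+y^c+\mathrm{const}$ on $xy=0$. It is deformed by passing to $xy=r_\nu$ and adding lower powers of $x$ and of $y$.
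\end{itemize}
So the base of the deformation is smooth, and its general member is a simple cover. The classifying map to $Y_b$ extends holomorphically to the whole base, because $Y_b\to\mP^b$ is finite.

If $\nu$ is non-separating, the general member of $\{r_\nu=0\}$ is irreducible and comes from $Z_{b,1}$. Hence the pull-back of every $s\in V$ is divisible by $\prod r_\nu^X$, the product being over the non-separating nodes. The order of $r_\nu$ on $R$ is the multiplicity of $\nu$. Thus $\sigma$ vanishes on a divisor of degree at least $X\delta_0$. So $X\delta_0$ is at most the maximal slope of a subsheaf of $\mathcal W$.

\emph{The maximal slope of $\mathcal W$.}
The norm of a vector of weight $w$ in $V$ is a nonzero vector of weight $N_bw$ in $H^0(\mP^b,\cO(N_bM))$. Therefore $|w|\le bM$, and $V^\vee$ is a sum of modules $\Sym^{w}\mC^2$ with $w\le bM$.

If $P$ has a section $\Sigma$ with $\Sigma^2<0$, put $d=-\Sigma^2$. Otherwise put $d=0$. The maximal slope of $(\Sym^w\mC^2)_P$ is $wd/2$. So the maximal slope of $\mathcal W$ is at most $M\zeta+bMd/2$.

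If $d=0$, then $\xi$ is nef and $\zeta=\mathfrak b\cdot\xi\ge0$. If $d>0$, then $\Sigma\equiv\xi-\frac d2F$. Since $\mathfrak b$ is reduced, $\zeta-bd/2=\mathfrak b\cdot\Sigma\ge-d$. In both cases $0\le d/2\le\zeta/(b-2)$, and the bound follows.
\end{proof}

\subsection{Separating nodes}
Here no generality assumption is needed.

\begin{Proposition}\label{sep}
One has $\delta_{\rm sep}\le3\zeta$.
\end{Proposition}
\begin{proof}
Put $\omega=\omega_{S/R}$, $c=(2g-2)/k\ge1$ and $D=\omega-c\,\varphi^*\xi$. Then $D$ has degree zero on the fibres. Since $\omega\cdot\varphi^*\xi=\mathfrak b\cdot\xi=\zeta$, we have $D^2=\omega^2-2c\zeta$.

Let $\nu$ be a separating node of multiplicity $\ell_\nu$. It cuts off a subcurve $C_\nu$ of arithmetic genus $g_\nu\le g/2$. This subcurve has degree $a_\nu\ge1$ over the line, because $\varphi$ is finite. The divisor $G_\nu=\ell_\nu C_\nu$ is Cartier. With $d_\nu=2g_\nu-1-ca_\nu$ we have
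\[
G_\nu^2=-\ell_\nu,\qquad G_\nu\cdot G_{\nu'}=0\ \ (\nu\ne\nu'),\qquad D\cdot G_\nu=\ell_\nu d_\nu .
\]
By the Hodge index theorem $(D+\sum d_\nu G_\nu)^2\le0$, that is,
\[
\omega^2+\sum\ell_\nu d_\nu^2\le2c\zeta .
\]

Moriwaki's inequality \cite{Mo}, applied to the stable model, states that
\[
(8g+4)\lambda\ge g\,\delta_0+\sum4g_\nu(g-g_\nu)\,\ell_\nu .
\]
It implies $12\lambda\ge\delta_0+\sum2g_\nu\ell_\nu$. Hence $\omega^2=12\lambda-\delta\ge\sum\ell_\nu(2g_\nu-1)$. Combining the two estimates,
\[
2c\zeta\ \ge\ \sum\ell_\nu\big(ca_\nu+d_\nu+d_\nu^2\big)\ \ge\ \Big(c-\frac14\Big)\delta_{\rm sep}\ \ge\ \frac{2c}3\,\delta_{\rm sep}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}
We have $b\ge100k\log k$. By Theorem \ref{section} there are $M,X$ with $V\ne0$ and $M/X\le16.5\,b/(k\log k)$. Let $U\subset H_b$ be the complement of the base locus of $V$. For a family with a fibre in $U$, Propositions \ref{nonsep} and \ref{sep} give
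\[
\delta\le(2.001\cdot16.5+0.03)\,\frac{b\,\zeta}{k\log k}\le\frac{34\,b\,\zeta}{k\log k}.
\]
Since $b\le2.001g$, equation \eqref{GRR} gives $b\zeta/k\le4.002(\lambda+\mu)$. This proves the second inequality. \qed

Corollary \ref{cor} follows, because $\delta,\lambda,\mu$ do not change when a family is deformed.

\subsection{On the range of the result}\label{range}
The assumption that the family contains a general cover cannot be dropped.

\begin{Example}
Take a general pencil of curves of bidegree $(k,a)$ on $\mP^1\times\mP^1$, with $a\ge2$. Its total space is a $k$-sheeted cover of $\mP^1\times R$, where $R=\mP^1$. Here $E=\cO(a,1)^{\oplus(k-1)}$, so $\mu=0$. We have $\lambda=g=(k-1)(a-1)$ and $\delta=4g+2ka$. The slope is
\[
6+\frac2{k-1}+\frac{2k}g .
\]
So, in the range of Theorem \ref{main}, these covers lie outside $U$, although their splitting type is balanced.
\end{Example}

Two cases of the original question are not settled here.
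\begin{itemize}
\item We do not know whether a sweeping family can have both a large ratio $\mu/\lambda$ and a slope bounded away from zero. By Theorem \ref{main}, a bound $\mu\le o(\log k)\,\lambda$ for sweeping families would exclude this.
\item A family of stable $k$-gonal curves need not have a model that is finite over a $\mP^1$-bundle and has nodal fibres. Theorem \ref{main} does not apply to families without such a model.
\end{itemize}
We have not tried to optimize the constants.

\end{document}
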